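# Statistical Mechanics of Ageing States Without a Domain Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Williams and Evans obtained equilibrium fluctuation formulae and Transient Fluctuation Relations for glasses by assuming that phase space divides into domains which are Boltzmann weighted, locally ergodic and robust under a quench. We show that these assumptions can be derived once noise, however weak, is added to their equations of motion. The potential and the preparation history are arbitrary, and nothing is assumed about barriers or a separation of time scales. We first bound the violation of a path fluctuation relation, for a quench of any size, by an explicit multiple of the square root of the entropy produced by the undisturbed sample. For quenches obeying a one-time moment condition, we then construct domains with all three properties, to any prescribed accuracy and for any finite list of observables. The waiting times at which these results can fail have a total duration at most proportional to the initial excess free energy. Solvable models show that the square root and this proportionality are optimal for the fluctuation relation, and that the noise cannot be omitted.

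## I. INTRODUCTION

A glass is far from its free energy minimum, yet over short times it responds to a small change of temperature or pressure much as an equilibrium solid does. Williams and Evans [1] accounted for this by supposing that each sample is confined to a phase space domain in which it is ergodic and Boltzmann distributed, and that the domains survive small changes of state. From these hypotheses they obtained multidomain fluctuation formulae and the Evans–Searles Transient Fluctuation Relation [2] for finite quenches. They supported the hypotheses by a physical argument and by simulation. Related assumptions underlie later work on the Jarzynski equality for glasses [3] and the ageing fluctuation relation of Crisanti, Picco and Ritort [4].

Such domains can be constructed when a gap in the relaxation spectrum separates slow modes from fast ones [5,6], but no such gap is known for a general glass former. Exact fluctuation relations are also available for arbitrary nonstationary states [7]. They involve the nonequilibrium distribution itself, which is unknown.

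A second line of work uses only the smallness of the entropy production. Cugliandolo, Dean and Kurchan [8] bounded the violation of the fluctuation-dissipation theorem by the square root of the entropy production rate. States of small entropy production have since been studied in sampling theory [9,10] and in quantum systems [11]. They occur at most waiting times, and they resemble the Gibbs state on regions that are small or are already known to mix rapidly.

In this paper we use small entropy production to derive the picture of Ref. [1]. We obtain a fluctuation relation with an explicit error, a construction of the domains, and the heat capacity formula for an individual sample.

The closest earlier result is that of Ref. [8], from which we take the idea of measuring violations against entropy production. That result concerns the mean response to an infinitesimal field. Ours concerns the distribution of trajectories after a finite quench, although the entropy production that enters is still that of the unquenched sample. In contrast to Refs. [5,6,9,10], we construct the domains without any mixing assumption on the particle configurations, and prove that the same domains serve before and after the quench.

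## II. CONDITIONS FOR SMALL DISSIPATION

Write a phase point as $x=(y,z)$ and time reversal as $\Theta(y,z)=(y,-z)$, and put $\tilde f=f\circ\Theta$. Trajectories $X_s$ have generator $L=L_0+S$ and equilibrium distribution $\pi$. We require two properties.

1. $L_0$ is a vector field that preserves $\pi$ and changes sign under $\Theta$.
2. Under $\pi$, $z$ is independent of $y$ and has an even distribution. The diffusion generator $S$ acts on $z$ alone and commutes with $\Theta$. It is self-adjoint for the distribution of $z$, with spectral gap $\gamma>0$.

The gap is a property of the noise alone. With $\Gamma(f)=\frac12S(f^2)-fSf$, it means that the mean square deviation of $f$ from its average over $z$ is at most $\gamma^{-1}\int\Gamma(f)\,d\pi$. The adjoint of $L$ is $\Theta L\Theta$, so the stationary process on $[0,t]$ is invariant under the reversal $(RX)_s=\Theta X_{t-s}$.

We make the usual regularity assumptions throughout. Equilibrium distributions are normalizable, the coefficients are smooth, trajectories do not reach singular points or infinity in finite time, and densities are smooth and positive.

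Let the preparation end at time $-t_w$, after which the ensemble ages under $L$. Its density relative to $\pi$ is $h_s$, which obeys

$$\partial_s\tilde h_s=L\tilde h_s. \tag{1}$$

Averages in this undisturbed ensemble are written $\langle\cdot\rangle_s$, and $\|f\|=\int|f|\,d\pi$.

The excess free energy, in units of $k_BT$, is $K(s)=\int h_s\ln h_s\,d\pi\ge0$. By the H theorem, the entropy produced in the window $[0,t]$ is

$$\Sigma=K(0)-K(t)=\int_0^t\sigma(s)\,ds,\qquad \sigma(s)=\langle\Gamma(\ln h_s)\rangle_s. \tag{2}$$

We suppose that the excess $\mathcal K=K(-t_w)$ left by the preparation is finite. For a sudden cooling from equilibrium at inverse temperature $\beta_i$, adding the reverse relative entropy gives $\mathcal K\le(\beta-\beta_i)\Delta I$, where $\Delta I$ is the difference of the two equilibrium enthalpies. Thus $\mathcal K=O(N)$ for $N$ particles.

Since $K$ is nonnegative and decreasing, the integral of $\Sigma$ over all waiting times telescopes to at most $\mathcal Kt$. As in Refs. [9,10], it follows that

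$$\text{total length of }\{t_w:\Sigma>\delta\}\le \mathcal Kt/\delta. \tag{3}$$

No barrier height appears in Eq. (3). Small $\Sigma$ does not imply that the ensemble is close to $\pi$.

## III. THEORY AND METHODS

### A. Equations of Motion

We start from the isothermal isobaric Nosé–Hoover equations of Ref. [1], with unit particle mass and with the centre of mass removed, leaving $n=3N-3$ degrees of freedom. Scale the two multipliers as $z_T=\mu_T\alpha_T$ and $z_V=\mu_V\alpha_V$, where $\mu_{T,V}=\sqrt{3N}\,\tau_{T,V}$ and $\tau_{T,V}$ are the feedback times. Then

$$\begin{aligned}
&\dot{\mathbf q}_i=\mathbf p_i+\alpha_V\mathbf q_i,\qquad \dot{\mathbf p}_i=\mathbf F_i-(\alpha_V+\alpha_T)\mathbf p_i,\qquad \dot V=3\alpha_VV,\\
&\dot z_T=(\beta\mathbf p^2-n)/\mu_T,\qquad \dot z_V=3[\beta V(P-P_0)+1]/\mu_V .
\end{aligned} \tag{4}$$

Here $P$ is the mechanical pressure and $P_0$ the imposed pressure. With energy $H_0$ and enthalpy $I_0=H_0+P_0V$, the time derivative of $\beta I_0+(z_T^2+z_V^2)/2$ is $3\alpha_V-n\alpha_T$. This is also the divergence of the flow, so the flow preserves $\pi\propto\exp[-\beta I_0-(z_T^2+z_V^2)/2]$.

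We add Ornstein–Uhlenbeck noise to the multipliers, as in Refs. [12,13], and let the direction $\hat{\mathbf p}$ of the $n$-dimensional momentum diffuse on the unit sphere:

$$S=\gamma\Big[\partial_{z_T}^2-z_T\partial_{z_T}+\partial_{z_V}^2-z_V\partial_{z_V}+\frac{\Delta_{\hat{\mathbf p}}}{n-1}\Big]. \tag{5}$$

This noise changes neither $H_0$ nor $V$, and $\gamma$ may be any positive number. Properties 1 and 2 hold with $z=(\hat{\mathbf p},z_T,z_V)$ and $y=(\mathbf q,V,|\mathbf p|)$.

A quench changes $(\beta,P_0)$ to $(\beta',P_0')$ at time zero. The new generator and unnormalized equilibrium distribution also have properties 1 and 2, and are of the form

$$L'=L+a(y)\cdot\nabla_z,\qquad \pi'=e^{\ell(y)}\pi, \tag{6}$$

where $\nabla_z$ acts on the Ornstein–Uhlenbeck variables. Writing $\Delta$ for the change in a parameter,

$$\begin{aligned}
\ell&=-H_0\Delta\beta-V\Delta(\beta P_0)+\text{const},\\
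a_T&=\mathbf p^2\Delta\beta/\mu_T,\qquad a_V=3V[P\Delta\beta-\Delta(\beta P_0)]/\mu_V .
\end{aligned} \tag{7}$$

Along a trajectory $\dot\ell=a_Tz_T+a_Vz_V$. Note also that $\Gamma(f)\ge\gamma|\nabla_zf|^2$.

Only this general structure is used below. The results therefore apply equally to the Langevin equation $\dot q=z$, $\dot z=-\nabla U-\gamma z+\sqrt{2\gamma}\,\xi$, with white noise $\xi$. There a quench is a change $U\to U-\ell$, and $a=\nabla\ell$.

Probabilities and averages after the quench, starting from the aged ensemble $h_0\pi$, are written $\Pr'$ and $\langle\cdot\rangle'$. The dissipation function and its running maximum are

$$\Omega_s=\ell(X_s)-\ell(X_0),\qquad \Omega_s^*=\max_{0\le r\le s}\Omega_r. \tag{8}$$

For a pressure quench $\Omega_t=\beta(P_0-P_0')[V(t)-V(0)]$, and for a temperature quench $\Omega_t=(\beta-\beta')[I_0(t)-I_0(0)]$. Reference [1] prints the first with the opposite sign and uses an extended enthalpy in the second. We use the forms that follow from Eq. (4).

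### B. Time Independence and Reversal Symmetry

The rate $\sigma$ involves derivatives along the noisy variables only. We now show that it nevertheless controls the whole distribution:

$$\|\tilde h_t-h_0\|\le\Big(2+\frac{6}{\sqrt{\gamma t}}\Big)\sqrt\Sigma. \tag{9}$$

Let $E_\pi$ denote the average over the stationary process. For $u<w$, both $h_u(X_u)$ and $h_w(X_w)$ are probability densities on its paths, and their relative entropy is $K(u)-K(w)$. Pinsker's inequality gives

$$E_\pi|h_w(X_w)-h_u(X_u)|\le\sqrt{2[K(u)-K(w)]}. \tag{10}$$

Next put $\kappa(s)=\|h_s-\tilde h_s\|$ and $\psi=\sqrt{h_s}$. The functions $\psi$ and $\tilde\psi$ have the same average over $z$, and $\int\Gamma(\psi)\,d\pi=\sigma/4$. The gap therefore gives $\int(\psi-\tilde\psi)^2d\pi\le\sigma/\gamma$. By the Cauchy–Schwarz inequality, $\kappa\le2\sqrt{\sigma/\gamma}$.

Now let $w$ be the midpoint of an interval $[u,v]$. By Eq. (1), $\tilde h_v=e^{(w-u)L}\tilde h_w$. The semigroup is a contraction, so replacing $\tilde h_w$ by $h_w$ costs at most $\kappa(w)$. Moreover $e^{(w-u)L}h_w$ is the conditional average of $h_w(X_w)$ given $X_u$. Hence Eq. (10) yields

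$$\|\tilde h_v-h_u\|\le\kappa(w)+\sqrt{2[K(u)-K(w)]}. \tag{11}$$

Applying Eq. (11) to $[0,v]$ and to $[v,t]$, and using the triangle inequality, we find

$$\|\tilde h_t-h_0\|\le2\sqrt\Sigma+\kappa(v/2)+\kappa(v)+\kappa\big((v+t)/2\big).$$

On averaging over $v\in[0,t]$, the last three terms give $3t^{-1}\int_0^t\kappa\,ds\le6\sqrt{\Sigma/(\gamma t)}$. This proves Eq. (9).

### C. Finite Quenches: Transient Fluctuation Theorem

Suppose $\Sigma\le1$ and define

$$\eta=\Big(4+\frac6{\sqrt{\gamma t}}+\sqrt W\Big)\sqrt\Sigma,\qquad W=\frac1\gamma\int_0^t\langle|a|^2\rangle_s\,ds. \tag{12}$$

Both quantities are computed in the undisturbed ensemble. Our first main result is that, *for every quench and every path function with $|F|\le\exp(\Omega_t-\Omega_t^*)$,*

$$\big|\langle F\circ R\rangle'-\langle Fe^{-\Omega_t}\rangle'\big|\le\eta. \tag{13}$$

The restriction on $F$ discounts paths whose dissipation rises far above its final value.

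The usual relation states that the distribution $p$ of $\Omega_t$ obeys $p(A)/p(-A)=e^A$. We measure its violation by

$$\mathcal E=\int_0^\infty|p(-A)-e^{-A}p(A)|\,dA. \tag{14}$$

This also bounds the difference between the two sides of the integrated relation $\Pr'(\Omega_t<0)=\langle e^{-\Omega_t}\mathbf 1_{\Omega_t>0}\rangle'$. With the overshoot $Y=\Omega_t^*-\max(0,\Omega_t)$, we will show that for all $r\ge0$ and $\nu\ge1$,

$$\mathcal E\le e^r\eta+{\Pr}'(Y>r), \tag{15}$$

$$\mathcal E\le11\,M_\nu^{3/(\nu+3)}\eta^{\nu/(\nu+3)},\qquad M_\nu=\langle e^{\nu|\ell|}\rangle_0+\int_0^t\langle e^{(\nu+1)\ell}|\dot\ell|\rangle_s\,ds. \tag{16}$$

The bound in Eq. (16) requires no knowledge of the motion after the quench. The additive constant in $\ell$ may be chosen freely.

To prove these statements, put $k_s=\tilde h_{t-s}$ and

$$Z_s=k_s(X_s)/h_0(X_0). \tag{17}$$

Without a quench $Z$ is a martingale, a time reversed form of a known property of density ratios [14]. After the quench, the path measure is $h_0(X_0)e^{-\ell(X_0)}$ times the stationary path measure built on $\pi'$. Stationarity gives, for every $G\ge0$,

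$$\langle e^{-\Omega_s}Z_sG(X_s)\rangle'=\int Gk_s\,d\pi=\langle\tilde G\rangle_{t-s}. \tag{18}$$

The central estimate is that, for every stopping time $\theta\le t$,

$$\langle e^{-\Omega_\theta^*}|Z_\theta-1|\rangle'\le\eta. \tag{19}$$

For $0<b\le1$ and $Z\ge0$, consider $\phi(Z)=\sqrt{(Z-1)^2+b^2Z}$. Completing the square gives $\phi^2=(Z-1+b^2/2)^2+d^2$, where $d=b\sqrt{1-b^2/4}$. Thus $|\phi'|\le1$ and $\phi''=d^2/\phi^3$. Since $\phi^2\ge b^2Z$ and $\phi\ge d$, we also have $Z\phi''\le d/b^2\le1/b$.

Equations (1) and (6) give $(\partial_s+L')k_s=a\cdot\nabla_zk_s$. The weight $e^{-\Omega_s^*}$ is nonincreasing and at most $e^{-\Omega_s}$. By Itô's formula, $e^{-\Omega_s^*}\phi(Z_s)$ is therefore the sum of a local martingale, a nonincreasing process, and a drift whose rate is at most

$$e^{-\Omega_s}Z_s\big[\,|a\cdot\nabla_z\ln k_s|+\Gamma(\ln k_s)/b\,\big].$$

By Eq. (18), Eq. (2) and the Cauchy–Schwarz inequality, the integral of this rate over $[0,t]$ has mean at most $\sqrt{W\Sigma}+\Sigma/b$.

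We have $|Z-1|\le\phi(Z)\le|Z-1|+b\sqrt Z$ and $\langle Z_0\rangle'=1$. Localization and Fatou's lemma now give

$$\langle e^{-\Omega_\theta^*}|Z_\theta-1|\rangle'\le\|\tilde h_t-h_0\|+b+\Sigma/b+\sqrt{W\Sigma}.$$

Taking $b=\sqrt\Sigma$, or $b\to0$ if $\Sigma=0$, and using Eq. (9) proves Eq. (19).

The stationary path measure is invariant under $R$, so $\langle F\circ R\rangle'=\langle Fe^{-\Omega_t}Z_t\rangle'$ exactly. Equation (13) follows from Eq. (19) with $\theta=t$.

The overshoot $Y$ is invariant under $R$, while $\Omega_t$ changes sign. Apply Eq. (13) to $F=e^{-r}f(\Omega_t)\mathbf 1_{\Omega_t>0}\mathbf 1_{Y\le r}$ and maximize over $|f|\le1$. The omitted paths contribute at most $\Pr'(Y>r)$ to $\mathcal E$, which proves Eq. (15).

For Eq. (16), let $u\ge0$. Let $\mathcal G_u$ be the event that $|\ell(X_0)|\le u$ and that, throughout $[0,t]$, both $\ell(X_s)<2u+1$ and $|Z_s-1|<1/2$. The initial condition fails with probability at most $e^{-\nu u}\langle e^{\nu|\ell|}\rangle_0$. Otherwise, stop when either of the other conditions first fails. Until then $\Omega^*\le3u+1$, so by Eq. (19) the probability of stopping because of $Z$ is at most $2e^{3u+1}\eta$.

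In the remaining case $\ell$ crosses $[2u,2u+1]$ while $Z_s>1/2$. Because $e^{-\Omega_s}e^{\ell(X_s)}\ge e^{-u}$, such a path satisfies

$$1\le2e^{u-2\nu u}\int_0^te^{-\Omega_s}Z_s\,e^{(\nu+1)\ell(X_s)}|\dot\ell(X_s)|\,ds.$$

Averaging with Eq. (18) and adding the three contributions gives

$$1-{\Pr}'(\mathcal G_u)\le2M_\nu e^{-\nu u}+2e^{3u+1}\eta. \tag{20}$$

On $\mathcal G_u$ we have $Y\le3u+1$, so Eq. (15) gives $\mathcal E\le3e^{3u+1}\eta+2M_\nu e^{-\nu u}$. Choosing $e^{(\nu+3)u}=M_\nu/\eta$ proves Eq. (16). If $\eta>M_\nu$, Eq. (16) holds because $\mathcal E\le1$.

### D. Existence of Robust Ergodic Domains

We now measure time in units of $1/\gamma$. Some limit on the quench is needed, since sufficient heating melts a glass. Fix $C\ge1$, and call a quench *moderate* on a time window if throughout that window

$$\big\langle e^{2|\ell|}(1+|\dot\ell|)+|a|^2\big\rangle_s\le C. \tag{21}$$

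The null quench, $\ell=0$ and $a=0$, is moderate.

Equation (21) involves only one-time averages in the undisturbed ensemble. For steps in $\beta$ and $P_0$ of order $N^{-1/2}$, extensivity makes $a$ and $\dot\ell$ of order one. The condition then asks essentially that the energy and volume fluctuations, on the scale $\sqrt N$, have an exponential moment. This is the regime in which both signs of $\Omega_t$ are readily observed.

A *measurement* is a moderate quench together with an observable $B=\tilde B$ satisfying $\langle e^\ell B^2\rangle_s\le C$ on the window. Write $\bar B_\tau=\tau^{-1}\int_0^\tau B(X_s)\,ds$. For a partition $\{D_\alpha\}$, let $\pi_\alpha$ be $\pi$ conditioned on $D_\alpha$, and let $\langle B\rangle'_\alpha$ be the Boltzmann average over $D_\alpha$ at the new state point.

Our second main result is the following. *For every $\varepsilon\in(0,1)$, $C\ge1$ and integer $J$, there are $\delta>0$ and $t_*<\infty$, depending on nothing else, with this property. Suppose the entropy produced in $[0,t_*]$ is at most $\delta$, and let $J$ measurements be given on this window. Then there are a time $\tau\in[1,\varepsilon t_*]$ and a countable, time independent partition $\{D_\alpha\}$ such that:*

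**(a) Boltzmann weights.** *The ensemble $h_0\pi$ is within $L^1$ distance $\varepsilon$ of $\sum_\alpha w_\alpha\pi_\alpha$, where $w_\alpha=\int_{D_\alpha}h_0\,d\pi$.*

**(b) Robustness.** *After any moderate quench, listed or not, the probability of ever leaving the initial domain before time $\tau/\varepsilon$ is at most $\varepsilon$.*

**(c) Local ergodicity.** *For each listed measurement, $|\bar B_\tau-\langle B\rangle'_\alpha|\le\varepsilon$ with probability at least $1-\varepsilon$, where $D_\alpha$ is the initial domain.*

By Eq. (3), the entropy condition fails only on a set of waiting times of length at most $\mathcal Kt_*/\delta$.

To prove the result, suppose it false. There is then a sequence of counterexamples, indexed by $j$, with $t_*=j$ and $\delta=1/j$. The particle number, potential and history may all vary with $j$. We construct a suitable partition for large $j$ along a subsequence. Below, $o(1)$ refers to $j\to\infty$ with all times fixed.

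*Step 1: a nearly conserved density.* Equation (9), applied to $[0,s]$, $[s,2s]$ and $[0,2s]$, shows that $\tilde h_s$ and $h_s$ are within $o(1)$ of $h_0$ for each $s>0$. The same then holds for $\tilde h_0$. Define $\bar k=\int_0^1\tilde h_s\,ds$. By Eq. (1),

$$\|\bar k-h_0\|=o(1),\qquad \|L\bar k\|=\|\tilde h_1-\tilde h_0\|=o(1). \tag{22}$$

Consider the martingale $\mathcal M_s=\bar k(X_s)-\bar k(X_0)-\int_0^sL\bar k(X_r)\,dr$. Equations (10) and (22) give $E_\pi|\mathcal M_t|=o(1)$. Applying Doob's inequality at fixed $X_0$ and integrating against $h_0\pi$, we obtain for the undisturbed motion

$$\Pr\Big(\max_{s\le t}|\mathcal M_s|\ge\zeta h_0(X_0)\Big)\le E_\pi|\mathcal M_t|/\zeta$$

for every $\zeta>0$. Markov's inequality treats the integral of $|L\bar k|$ and the difference $\bar k(X_0)-h_0(X_0)$ in the same way. Hence

$$\max_{s\le t}|\ln\bar k(X_s)-\ln\bar k(X_0)|\to0\quad\text{in probability}. \tag{23}$$

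*Step 2: comparison of quenches.* For every moderate quench, $W\le Ct$ and $M_1\le C(1+t)$. Thus $\eta=o(1)$ uniformly over such quenches. Equations (19) and (20), with $u$ large, show that $Z_t\to1$ in probability, and that $Z_s>1/2$ throughout $[0,t]$ with probability $1-o(1)$.

Take two moderate quenches, with drifts $a'$ and $a''$, and put $\Xi=\int_0^t|a'-a''|^2ds$. On the event $\mathcal G_u$ for the first quench, $e^{-\Omega_s}Z_s\ge e^{-3u-1}/2$. Equation (18) then gives $\langle\Xi\mathbf 1_{\mathcal G_u}\rangle'\le8Cte^{3u+1}$.

Girsanov's density between the two dynamics, stopped when the integral defining $\Xi$ reaches a level $\chi$, has second moment at most $e^{\chi/2}$. For any event $\mathcal A$ on $[0,t]$ it follows that

$${\Pr}'(\mathcal A)\le2C(1+t)e^{-u}+\frac{8Cte^{3u+1}}{\chi}+e^{\chi/4}\sqrt{{\Pr}''(\mathcal A)}+o(1). \tag{24}$$

Choose $u$ large and then $\chi$ large. We see that an event which is sufficiently improbable after one moderate quench is improbable after all of them, uniformly in the system.

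*Step 3: a nearly stationary ensemble after the quench.* For a listed measurement, define the path measure $Q=e^{\ell(X_0)}\Pr'/\langle e^\ell\rangle_0$. Equation (21) gives $C^{-1/2}\le\langle e^{\pm\ell}\rangle_s\le C^{1/2}$, and the Cauchy–Schwarz inequality gives

$$Q(\mathcal A)\le C\sqrt{{\Pr}'(\mathcal A)},\qquad {\Pr}'(\mathcal A)\le C\sqrt{Q(\mathcal A)}. \tag{25}$$

By Eq. (18), $Z_tQ$ is a probability measure under which $X_t$ has distribution proportional to $e^\ell\tilde h_0\pi$. By Step 2, $E_Q|Z_t-1|=2E_Q(1-Z_t)_+=o(1)$. Also $\|e^\ell(\bar k-\tilde h_0)\|^2\le2C\|\bar k-\tilde h_0\|=o(1)$, and likewise with $h_0$ in place of $\tilde h_0$.

Thus, for every fixed $t\ge0$, the distribution of $X_t$ under $Q$ is within $o(1)$, in total variation, of the probability measure $\rho\propto e^\ell\bar k\pi$.

*Step 4: nearly conserved time averages.* Suppose for now that $|B|\le\Lambda$ for all listed observables, with $\Lambda$ independent of $j$. The random sequence $\int_i^{i+1}B(X_s)\,ds$, $i=0,1,\dots$, takes values in a compact product space. Pass to a subsequence in $j$ along which its law under $Q$ converges, for all $J$ measurements. By Step 3 and the Markov property, each limit is stationary. Von Neumann's mean ergodic theorem gives, for integers $m$ and $m'$,

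$$\lim_{m,m'\to\infty}\ \lim_{j\to\infty}E_Q(\bar B_m-\bar B_{m'})^2=0. \tag{26}$$

This is a compactness form of the local stability of ergodic averages [15].

Let $b_m(x)$ be the mean of $\bar B_m$ for the quenched motion started at $x$. The time average over $[m,2m]$ is $2\bar B_{2m}-\bar B_m$. Its best mean square predictor, given the path up to time $m$, is $b_m(X_m)$. Comparing with the predictor $\bar B_m$, and shifting time by Step 3, we find

$$E_Q[\bar B_m-b_m(X_0)]^2\le4E_Q(\bar B_{2m}-\bar B_m)^2+o(1). \tag{27}$$

The conditional mean of $\bar B_m$ given the path up to time $s$ is a martingale, and it differs from $b_m(X_s)$ by at most $2\Lambda s/m$. Doob's inequality with Eqs. (26) and (27) shows that $\max_{s\le t}|b_m(X_s)-b_m(X_0)|$ tends to zero in $Q$ probability, as first $j\to\infty$ and then $m\to\infty$. By Eqs. (24) and (25), this statement and Eq. (23) hold uniformly over all moderate quenches.

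*Step 5: the partition.* Fix a small $\lambda\in(0,1)$ and put $\zeta=\lambda^3/[2(J+1)]$. By Eq. (26), choose an integer $\tau$ such that $\lim_jE_Q|\bar B_m-\bar B_\tau|<\lambda$ for all $m\ge\tau$ and all listed measurements. Put $t=\tau/\varepsilon$, and consider the map

$$x\mapsto\big(\ln\bar k(x),\,b_m^{(1)}(x),\dots,b_m^{(J)}(x)\big). \tag{28}$$

By Step 4 we can fix $m\ge\tau$ so that two things hold for large $j$. First, $E_Q|\bar B_m-b_m(X_0)|\le\lambda$ for each measurement. Second, after any moderate quench, the probability that some component of Eq. (28) moves by $\zeta$ before time $t$ is at most $\lambda^2$.

Divide $\mathbb R^{J+1}$ into cubes of side $\lambda$. If the grid is shifted uniformly at random, the image of $X_0$ lies within $\zeta$ of a face with probability at most $2(J+1)\zeta/\lambda=\lambda^2$. Fix a shift that achieves this bound, and let the $D_\alpha$ be the inverse images of the cubes.

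The probability of leaving the initial domain before time $t$ is now at most $2\lambda^2$, which gives (b) for small $\lambda$.

Within a domain, $\bar k$ varies by a factor of at most $e^\lambda$. Averaging over domains is a contraction in $L^1(\pi)$, so the distance in (a) is at most $2\|h_0-\bar k\|+e^\lambda-1$. This gives (a).

*Step 6: identification of the time averages.* Let $c_\alpha$ be any value of $b_m$ in $D_\alpha$. Our choices give $E_Q|\bar B_\tau-c_{\alpha(X_0)}|\le3\lambda$.

Let $B_\alpha$ be the mean of $B$ under $\rho$ conditioned on $D_\alpha$, and define $G=\operatorname{sign}(B_\alpha-c_\alpha)(B-c_\alpha)$ on $D_\alpha$. On a path that stays in $D_\alpha$, the time average of $G$ is at most $|\bar B_\tau-c_\alpha|$. On the other paths it is at most $2\Lambda$, and by Eq. (25) they have $Q$ probability at most $2C\lambda$. Step 3 therefore gives

$$\sum_\alpha\rho(D_\alpha)|B_\alpha-c_\alpha|=\int G\,d\rho=E_Q\bar G_\tau+o(1)\le3\lambda+4C\Lambda\lambda+o(1).$$

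The variation of $\bar k$ within a domain also gives $|B_\alpha-\langle B\rangle'_\alpha|\le\Lambda(e^\lambda-1)$. Altogether,

$$E_Q\big|\bar B_\tau-\langle B\rangle'_{\alpha(X_0)}\big|\le6\lambda+4C\Lambda\lambda+\Lambda(e^\lambda-1)+o(1). \tag{29}$$

For an unbounded $B$, apply Steps 4 to 6 to its truncation at $\pm\Lambda$. The remainder is at most $B^2/\Lambda$ in magnitude. Equation (18) gives $E_Q[Z_sB(X_s)^2]\le C^{3/2}$, and $Z_s>1/2$ throughout the window outside an event of probability $o(1)$. Away from that event, the absolute time average of the remainder has $Q$ mean at most $2C^{3/2}/\Lambda$. Its absolute domain averages have $\rho$ mean at most $e^\lambda C^{3/2}/\Lambda$.

Neither bound depends on $\tau$ or on the partition. We may therefore choose $\Lambda$ large first and $\lambda$ small afterwards. Markov's inequality with Eqs. (25) and (29) then gives (c). Since $t\le j$ for large $j$, this contradicts the choice of the sequence and completes the proof.

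### E. Application to the Heat Capacity

Take a moderate quench $\beta'=\beta+\vartheta/\sqrt N$ at fixed pressure. Let $B=(I_0-\text{const})/\sqrt N$, so that $\ell=-\vartheta B$. After enlarging $C$, Eq. (21) implies the moment condition on $B$, both for this quench and for the null quench. List these two measurements.

The domains are fixed sets, so the derivative of the mean enthalpy of a domain with respect to $\beta$ is exactly minus its variance in that domain. Run the same sample for time $\tau$ with and without the quench, and call the time averaged enthalpies $\bar I'$ and $\bar I$. By (c), with probability at least $1-2\varepsilon$,

$$\left|\frac{\bar I-\bar I'}{N(\beta'-\beta)}-\frac1{\beta'-\beta}\int_\beta^{\beta'}\frac{\operatorname{Var}_{\alpha,\beta''}(I_0)}N\,d\beta''\right|\le\frac{2\varepsilon}{|\vartheta|}. \tag{30}$$

The first term is $k_BTT'$ times the calorimetric heat capacity per particle. The second contains only the variance within the sample's own domain. This is the finite step form of the multidomain formula of Ref. [1], and it holds sample by sample.

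## IV. MODEL DETAILS

We test the limits of the theory on two solvable models.

The first is the one dimensional Langevin equation with $\gamma=t=1$ and the quench $\ell=q$, so that $W=1$. Let $U(q)=U_1(vq)$ with $0<v\le1$. Here $U_1$ is smooth, equals $-x$ for $x\le0$, and grows quadratically as $x\to+\infty$. Prepare $vq$ and $z$ as independent Gaussians of unit variance, with means $-K_0$ and $v$. Then $\mathcal K=K_0+O(1)$, and the particle slides down the slope at mean speed $v$.

The second is Eq. (4) for an ideal gas, with no noise. Direct differentiation shows that

$$E=\beta I_0+\tfrac12(z_T^2+z_V^2)-n\ln|\mathbf p|-(1+n/3)\ln V \tag{31}$$

is conserved. We take $h\propto e^{-cE}$ with $c>0$. This state is normalizable, time independent and even under $\Theta$, and it has $\Sigma=0$.

## V. RESULTS AND DISCUSSION

In the first model consider $t_w\le K_0/(2v^2)$. As $K_0\to\infty$, the probability of reaching $q=0$ before the measurement ends tends to zero, uniformly in $t_w$. We may therefore calculate with a linear potential. After the quench, $\Omega_1=q(1)-q(0)$ is Gaussian with mean $v+1/e$ and variance $2/e$, so that

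$$p(A)/p(-A)=e^{(1+ev)A}. \tag{32}$$

Hence $\mathcal E\ge c_0v$ for an absolute constant $c_0>0$.

The same holds for Eq. (13). By Girsanov's formula, the reversed velocity path has density $e^{-\Omega_1}e^{-v[\Omega_1+z(0)+z(1)]}$ relative to the forward one. The left side of Eq. (13), maximized over $F$, is thus at least

$$\big\langle e^{-\Omega_1^*}\big|e^{-v[\Omega_1+z(0)+z(1)]}-1\big|\big\rangle'.$$

Divided by $v$, this is positive and continuous on $(0,1]$ and has a positive limit at zero. It too is at least $c_0v$, after reducing $c_0$.

By Eq. (3), $\Sigma\le8v^2$ outside a set of waiting times of length $\mathcal K/(8v^2)$. For large $K_0$ there is consequently a set of length at least $\mathcal K/(4v^2)$ on which $\Sigma\le8v^2$ and the violation is at least a constant times $v$. No power of $\Sigma$ higher than $1/2$ is possible in Eq. (13).

Furthermore, Eqs. (3) and (12) confine violations of Eq. (13) larger than $\varepsilon$ to waiting times of total length $121\mathcal K/\varepsilon^2$. The model attains this bound up to a constant factor. The dependence on both $\mathcal K$ and $\varepsilon$ is therefore optimal for the class of dynamics treated here.

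In the second model the conserved quantity after a quench is $E-\ell$. Therefore $Z_t=e^{-c\Omega_t}$ exactly, and the reversal identity of Sec. III C gives

$$p(A)/p(-A)=e^{(1+c)A}. \tag{33}$$

The fluctuation relation fails for every nonzero quench and at every age. For the deterministic equations, time independence and the absence of dissipation are thus insufficient, and a further hypothesis such as that of Ref. [1] is needed. With the noise of Eq. (5), that hypothesis follows from the dynamics.

Three limits of the results should be noted.

- $\Sigma$ is the entropy production of the whole sample, so Eq. (3) is informative for ages large compared with $N$ microscopic times. The linear response bound of Ref. [8] uses the entropy production per particle and survives $N\to\infty$ at fixed age. We make no claim in that limit.
- The domains depend on the age, the tolerance and the listed measurements. They need not be connected, and ergodicity is proved for the listed observables only.
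- The constants $\delta$ and $t_*$ come from a compactness argument. They are independent of the system but, unlike those of Sec. III C, are not explicit.

## VI. CONCLUSIONS

We have derived the statistical mechanics of nearly nondissipative states from the equations of motion, for an arbitrary potential and history, in the presence of noise. The entropy produced by an undisturbed sample bounds the violation of the fluctuation relation after a finite quench, with the optimal exponent. When this entropy production is small, there are domains which are Boltzmann weighted, robust under every moderate quench, and ergodic for any chosen finite set of measurements. The total duration of the exceptional waiting times is controlled by the free energy stored during preparation, however long the system takes to reach equilibrium.
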